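\documentclass[twocolumn,pre,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{The least number of sidebands that excites the weaker vector Akhmediev breather}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When two modulation instability (MI) branches of the focusing Manakov system have unequal gains, existing schemes do not reliably excite the Akhmediev breather (AB) of the weaker branch. We prove that a plane wave with finitely many weak sidebands excites it with fidelity tending to one, however large the gain ratio, and we determine how many sidebands are needed. Let $D$ be the number of harmonics of the modulation frequency at which the stronger branch has more gain than the target. For almost all parameters, $\lfloor D/4\rfloor+1$ sideband pairs suffice and no smaller number does. The decaying and stable parts of the input serve to cancel, through four-wave mixing, competitors that lie outside its spectrum. We also prove that a pure eigenvector input fails for the weaker branch in the weak-input limit, because of the second harmonic. For the failed example reported by Qin, Cao and Zhao, the minimum is exactly two pairs.
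\end{abstract}
\maketitle

\section{Introduction}

An exact breather contains infinitely many Fourier components, whereas an experiment launches only a few. For the scalar AB \cite{AB} this matters little, since one weak pair of sidebands grows into a close copy of the exact solution \cite{Dudley}. Higher harmonics follow the first one during the growth \cite{Chin}, and unstable harmonics split the pulses only later \cite{HMI}. The resulting recurrence is described by finite-gap theory and matched asymptotics \cite{GS}.

In the focusing Manakov system \cite{Manakov}, two MI branches can share one frequency \cite{Forest,LZ}, and an ordinary modulation excites several breathers together \cite{Liu,Chen}. Qin, Cao and Zhao \cite{QCZ} proposed aligning the sidebands with the eigenvector of one branch. Their simulations succeed for equal gains and for the stronger branch. They fail for a much weaker branch, whose excitation is left open there. The extension to slowly varying envelopes also requires comparable gains \cite{Ling}. Dong, Wang and Liu \cite{Dong} showed by matched asymptotics that the order in which breathers appear depends on both their growth rates and the order of mixing that seeds them. They computed the leading seeds for cosine inputs from the Lax pair.

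Here we solve the excitation problem for the weaker branch. We reduce it, with error bounds for the full equation, to the existence of a common zero of explicit polynomials. We then find the least number of sidebands for which such a zero exists. No parameter ramping or change of the medium is needed. All results are analytical.

Section~\ref{s2} states the main theorem. Section~\ref{s3} explains the cancellation mechanism and contains the proofs. Section~\ref{s4} discusses scope and limitations.

\section{Optimal Excitations of Vector Akhmediev Breathers}\label{s2}

The model is
\begin{equation}
\ii\psi_{j,\xi}+\tfrac12\psi_{j,\tau\tau}+(|\psi_1|^2+|\psi_2|^2)\psi_j=0,\quad j=1,2 .
\end{equation}
As in Ref.~\cite{QCZ}, the background has unit amplitudes and frequencies $b_1=-b_2=\beta>0$. Write $\psi_j=q_je^{\ii b_j\tau+\ii(2-\beta^2/2)\xi}$ and $r_j=q_j^*$, and let $q_j$ have period $2\pi/k$. With $z=e^{\ii k\tau}$, $\vartheta=z\,d/dz$ and $\partial=k\vartheta$,
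\begin{equation}\label{qr}
\begin{aligned}
\ii q_{j,\xi}&=(b_j\partial+\tfrac12\partial^2-W)q_j,\\
\ii r_{j,\xi}&=(b_j\partial-\tfrac12\partial^2+W)r_j,
\end{aligned}
\end{equation}
where $W=q_1r_1+q_2r_2-2$. The perturbation is
\[
u=(q_1-1,r_1-1,q_2-1,r_2-1)=\sum_nu_nz^n .
\]
The vectors $u_n\in\mathbb C^4$ with $n\ge1$ are independent, and they determine the $u_{-n}$. An \emph{$M$-pair input} is one with $u_n(0)=0$ unless $1\le|n|\le M$.

A \emph{mode} $c=(n,\Omega)$ is a linear perturbation proportional to $z^ne^{\ii K\Omega\xi}$, where $n\ge1$ and $K=nk$. The dispersion relation is
\begin{gather}
(\Omega^2-\mu)^2=\upsilon^2,\label{disp}\\
\mu=\beta^2+K^2/4-1,\qquad \upsilon^2=\beta^2(K^2-4)+1.\nonumber
\end{gather}
The gain of the mode is $G_c=-\mathrm{Im}\,\Omega$, and its growth rate is $nkG_c$. For nonreal $\chi=\Omega-K/2$, Eq.~\eqref{disp} is equivalent to
\[
\Lambda(\chi+K)=\Lambda(\chi),\qquad \Lambda(x)=x-\sum_j\frac1{x+b_j}.
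\]
The eigenvector $\mathbf e$ has entries $1/(\chi+K+b_j)$ for $q_j$ and $-1/(\chi+b_j)$ for $r_j$.

The \emph{target} is a mode with $n=1$, gain $G>0$ and growth rate $\gamma=kG$. Its AB is \cite{LZ,QCZ}
\begin{equation}\label{AB}
q_j^{\rm AB}=\frac{1+h_j\mathcal B\zeta+(\mathcal B\zeta/h_j)^*+(h_j/h_j^*)|\zeta|^2}{1+\mathcal B\zeta+(\mathcal B\zeta)^*+|\zeta|^2},
\end{equation}
where $\zeta=\varepsilon ze^{\ii k\Omega\xi}$, $h_j=(\chi+b_j)/(\chi+k+b_j)$ and $\mathcal B=2G/(2G+\ii k)$. It peaks at $\xi_p=\gamma^{-1}\ln(1/|\varepsilon|)$. We use the fidelity of Ref.~\cite{QCZ},
\[
\mathcal F_j=\frac{|\langle q_j^{\rm AB},q_j\rangle|^2}{\|q_j^{\rm AB}\|^2\|q_j\|^2},
\]
computed in $L^2$ over one period.

A sequence of $M$-pair inputs tending to zero \emph{excites} the AB if, for some sequence $\varepsilon\to0$, both fidelities tend to one uniformly on $0\le\xi\le\xi_p$. Let $M_{\min}$ be the least $M$ for which such a sequence exists. An \emph{eigenvector input} is the one-pair input $u_1(0)\propto\mathbf e$ of Ref.~\cite{QCZ}.

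The unequal-gain region $\mathcal U$ is defined by $\upsilon^2>0$ and $\mu+\upsilon<0$ at $K=k$, with $\upsilon>0$. Equivalently,
\[
0<k<2\beta<\sqrt2,\qquad \beta^2(4-k^2)<1 .
\]
The two gains there are $G_1=\sqrt{\upsilon-\mu}$ and $G_2=\sqrt{-\upsilon-\mu}$. Define
\begin{equation}\label{D}
K_*=\sqrt{16\beta^2+k^2+8\upsilon(k)},\qquad D=\lfloor K_*/k\rfloor .
\end{equation}

\medskip\noindent\textbf{Theorem 1.} \emph{Let $(\beta,k)\in\mathcal U$, with $K_*/k$ not an integer, and let the target be the weaker branch.}

\emph{(a) No sequence of eigenvector inputs excites the AB.}

\emph{(b) The AB can be excited, and $M_{\min}\le D$.}

\emph{(c) Outside a closed subset of $\mathcal U$ of measure zero,}
\begin{equation}\label{main}
M_{\min}=\lfloor D/4\rfloor+1 .
\end{equation}

\emph{(d) Equation~\eqref{main} holds at $(\beta,k)=(0.4,0.7)$, where $D=4$ and $M_{\min}=2$.}

\emph{In (b)--(d) the inputs can be chosen in the form $u_n(0)=\varepsilon^n(v_n+o(1))$, with}
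\begin{equation}\label{err}
\sup_{\tau,\ 0\le\xi\le\xi_p+\xi_0}|q_j-q_j^{\rm AB}|=O(|\varepsilon|^\kappa)
\end{equation}
\emph{for every fixed $\xi_0$ and every positive $\kappa<\kappa_*$. Here $\kappa_*>0$ is the minimum of $1$ and of $n(1-G_c/G)$ over all modes with $G_c<G$.}
\medskip

The point in (d) is the failed example in Fig.~4 of Ref.~\cite{QCZ}. There $G_1/G_2\approx5$ and $\kappa_*=1$.

The number $D$ counts the competitors of the target. At fixed $\Omega$, the polynomial $(\Omega^2-\mu)^2-\upsilon^2$ is quadratic in $K^2$, and its roots add up to $8(\Omega^2+\beta^2+1)$. At $\Omega=-\ii G_2(k)$ this gives
\[
[G_2(k)^2+\mu+\upsilon]\,[G_2(k)^2+\mu-\upsilon]=\frac{(K^2-k^2)(K^2-K_*^2)}{16},
\]
with $\mu,\upsilon$ evaluated at $K$. For $K>k$ the first bracket is positive, because $\mu+\upsilon$ increases with $K$. So the modes with gain above $G_2(k)$ are exactly the strong-branch modes at $n=1,\dots,D$. Since $k<2\beta$, we have $K_*^2>5k^2$ and $D\ge2$.

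We also have $K_*^2=8(1+\beta^2-G_2^2)-k^2<12$. Hence one pair suffices at almost every point of $\mathcal U$ with $k\ge\sqrt3/2$, even though $G_1/G_2\to\infty$ as $k\to2\beta$. On the other hand, the number \eqref{main} grows like $K_*/(4k)$ as $k\to0$.

\section{The Mechanism of Optimal Akhmediev Breather Excitations}\label{s3}

A modulation of size $\varepsilon$ seeds its $n$th harmonic at order $\varepsilon^n$. That harmonic overtakes the target if $nkG_c>n\gamma$, that is, if $G_c>G$. This is the comparison of growth rate and mixing order used in Ref.~\cite{Dong}. Each competitor's seed must therefore be cancelled. An $M$-pair input has $4M$ complex amplitudes, one of which fixes the position of the breather. This suggests the condition $4M>D$. We now prove that this count is correct in both directions.

Until Theorem 2 and its consequences, the target may lie on either branch and $(\beta,k)$ need not lie in $\mathcal U$. We assume only the following.

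\smallskip\noindent(N) The modes with gain at least $G$ are simple roots of Eq.~\eqref{disp} and have distinct $\chi$. Gain exactly $G$ occurs only at $n=1$.
\smallskip

Condition (N) holds in Theorem 1, where these modes have $\upsilon>0$, $\Omega\ne0$ and $\mathrm{Re}\,\chi=-nk/2$. We call a mode \emph{faster} if $G_c>G$.

\subsection{Seed polynomials}

Keep only positive harmonics, so that $q_j$ and $r_j$ are independent power series in $z$ with constant term $1$. Equation~\eqref{qr} then closes on $u_1,\dots,u_n$ for every $n$. We call this the \emph{one-sided flow}. Spectral data of one-sided potentials go back to Gasymov \cite{Gasymov}, and the following polynomials are data of this kind.

Let $c=(n,\Omega)$ have gain at least $G$. Put $X=\chi+\partial$ and $\lambda=\Lambda(\chi)$. The Lax operator
\begin{equation}\label{H}
H=X-\sum_jr_j(X+b_j)^{-1}q_j
\end{equation}
acts on polynomials modulo $z^{n+1}$. In the basis $1,z,\dots,z^n$ it is lower triangular, with diagonal entries $\Lambda(\chi+mk)$. Row $0$ and column $n$ of $\lambda-H$ vanish. By (N), the diagonal entries of $\lambda-H$ with $0<m<n$ do not.

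Let $P_c$ be the minor of $\lambda-H$ obtained by deleting row $0$ and column $n$. After division by a nonzero constant,
\begin{equation}\label{P}
P_c=\sum_j\Big[\frac{q_{j,n}}{\chi+nk+b_j}+\frac{r_{j,n}}{\chi+b_j}\Big]+\cdots,
\end{equation}
where the dots denote a polynomial in $u_1,\dots,u_{n-1}$. If $u_m$ is given weight $m$, then $P_c$ is homogeneous of weight $n$. We write $P_*$ for the polynomial of the target.

\medskip\noindent\textbf{Lemma 1.} \emph{Along the one-sided flow, $dP_c/d\xi=\ii nk\Omega P_c$.}

\smallskip\noindent\emph{Proof.} Let $\mathcal K=\frac12X^2-W$ and $X_j=X+b_j$. The Leibniz rule and Eq.~\eqref{qr} give
\[
[\mathcal K,r_jX_j^{-1}q_j]=-\ii(r_jX_j^{-1}q_j)_\xi+(\partial(q_jr_j)).
\]
Also $[\mathcal K,X]=(\partial W)$. Hence $H_\xi=\ii[\mathcal K,H]$, and the adjugate of $\lambda-H$ obeys the same equation. Only its $(n,0)$ entry can be nonzero, and this entry is a constant multiple of $P_c$. Since $\mathcal K$ is lower triangular, $dP_c/d\xi=\ii(\mathcal K_{nn}-\mathcal K_{00})P_c=\ii nk\Omega P_c$. \hfill$\square$
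\medskip

In particular, the linear part of $P_c$ is the left eigenvector of the mode. The lemma is purely algebraic. It also holds for complex parameters and for one component.

\subsection{An excitation criterion}

Evaluate the polynomials on $v=(v_1,\dots,v_M)\in\mathbb C^{4M}$, with all higher harmonics zero. Call $v$ a \emph{regular seed} if $P_*(v)\ne0$, if $P_c(v)=0$ for every other mode with gain at least $G$, and if the differentials of these other $P_c$ are independent at $v$.

\medskip\noindent\textbf{Theorem 2.} \emph{Assume} (N).

\emph{(i) If a regular seed exists in $\mathbb C^{4M}$, then $M$-pair inputs excite the AB, with the error bound \eqref{err}.}

\emph{(ii) Suppose that $M$-pair inputs excite the AB, and let $\delta=\max_m|u_m(0)|^{1/m}$. Then every limit point of $(u_m(0)/\delta^m)_{1\le m\le M}$ is a nonzero common zero of the $P_c$ of all faster modes.}
\medskip

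The proof uses the Lyapunov--Perron method in a norm that follows the growth of the breather. Write Eq.~\eqref{qr} as $u_\xi=Lu+N(u)$. Its smooth solutions are global, by conservation of power and energy. Each block $L_n$ is a skew-Hermitian matrix plus a fixed matrix, so $\|e^{L_n\xi}\|\le e^{C_0\xi}$ for $\xi\ge0$. The block $L_0$ is nilpotent.

Fix $n_0\ge1+C_0/\gamma$ that exceeds by at least two every harmonic with gain at least $G$. For $0<\rho\le1$ set
\[
\|u\|_\rho=\sum_n|u_n|\rho^{-d_n},
\]
where $d_0=2$ and $d_n=\min(|n|,n_0)$ for $n\ne0$. Since $d_m+d_n\ge d_{m+n}$, this norm is submultiplicative. On an interval $[0,T]$ we use
\[
\rho(\xi)=e^{\gamma(\xi-T)},\qquad \tn u=\sup_\xi\|u(\xi)\|_{\rho(\xi)} .
\]

Let $\Pi_+$ and $\Pi_0$ be the spectral projections onto the modes with gain above $G$ and equal to $G$, together with their conjugates at $-n$. Put $\Pi_-=1-\Pi_+-\Pi_0$. Choose $\sigma\in(0,2)$ with $nG_c>(n+\sigma)G$ for all faster modes, and choose $\kappa<\kappa'<\kappa_*$. Constants below do not depend on $T$.

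\medskip\noindent\textbf{Lemma 2.} \emph{Every solution with $\tn u\le1$ satisfies}
\begin{gather}
\tn u\le C\big(\|u(0)\|_{\rho(0)}+\|\Pi_+u(T)\|_1+\tn u^2\big),\label{apriori}\\
|P_c(u(0))|\le C\rho(0)^{n+\sigma}\quad\text{for faster }c.\label{Pest}
\end{gather}
\emph{Given data $u^0=(1-\Pi_+)u(0)$ and $u^T=\Pi_+u(T)$ with $\|u^0\|_{\rho(0)}+\|u^T\|_1$ small, there is a unique solution with $\tn u$ small. It is Lipschitz in the data, and so is $\rho(0)^{-n-\sigma}P_c(u(0))$ for faster $c$. Two such solutions with the same $u^T$ and the same $\Pi_0u^0$ satisfy}
\begin{equation}\label{conv}
\|u(\xi)-\tilde u(\xi)\|_{\rho(\xi)}\le Ce^{-\kappa\gamma\xi}.
\end{equation}

\noindent\emph{Proof.} Measure the linear propagator from $\xi'$ to $\xi$ between the norms at $\rho(\xi')$ and $\rho(\xi)$. Going forward, it is bounded by $Ce^{-\kappa'\gamma(\xi-\xi')}$ on the range of $\Pi_-$ and by $C$ on that of $\Pi_0$. Going backward, it is bounded by $Ce^{-\sigma\gamma(\xi'-\xi)}$ on the range of $\Pi_+$. For $|n|<n_0$ these bounds follow from the eigenvalues, and for $|n|\ge n_0$ from the choice of $n_0$.

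For $\|u\|_\rho\le1$ we have $\|N(u)\|_\rho\le C\|u\|_\rho^2$. Now let $1\le n\le n_0-2$. A term of $N(u)_n$ that contains a harmonic $m\le0$ has total exponent $\sum_i d_{m_i}\ge n+2$. Indeed, either some $|m_i|\ge n_0$, or we may use $d_m\ge m+2$ for $m\le0$. Every term of $N(u)_1$ is of this kind. Together with Lemma 1 this gives
\begin{gather}
\|\Pi_0N(u)\|_\rho\le C\rho^2\|u\|_\rho^2,\label{N0}\\
dP_c/d\xi=\ii nk\Omega P_c+O(\rho^{n+2}\|u\|_\rho^2).\label{Pdot}
\end{gather}
The same count gives the corresponding bounds for differences.

The boundary value problem is equivalent to
\begin{align*}
u(\xi)={}&e^{L\xi}u^0+\int_0^\xi e^{L(\xi-\xi')}(1-\Pi_+)N\,d\xi'\\
&+e^{L(\xi-T)}u^T-\int_\xi^Te^{L(\xi-\xi')}\Pi_+N\,d\xi' .
\end{align*}
The $\Pi_\pm$ kernels are integrable. The $\Pi_0$ part is controlled by Eq.~\eqref{N0} and $\int\rho^2d\xi\le C$. This proves Eq.~\eqref{apriori} and makes the right side a contraction on a small ball.

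For Eq.~\eqref{conv}, repeat the estimate for $e^{\kappa\gamma\xi}(u-\tilde u)$. The $\Pi_\pm$ kernels remain integrable, and $\int_0^\xi\rho(\xi')^2e^{\kappa\gamma(\xi-\xi')}d\xi'\le C$ because $\kappa<2$.

Finally, integrate Eq.~\eqref{Pdot} backward from $T$, using $e^{-nkG_c\xi}\le(\rho(0)/\rho(\xi))^{n+\sigma}$. This gives Eq.~\eqref{Pest} and its version for differences. \hfill$\square$

\medskip\noindent\emph{Proof of Theorem 2.} Let $U$ be the perturbation of the AB \eqref{AB}. Normalize $P_*$ so that $P_*(U(0))=\varepsilon+O(|\varepsilon|^3)$. Fix a small $\eta>0$ and let $T_\eta=\gamma^{-1}\ln(\eta/|\varepsilon|)$, at which $|\zeta|=\eta$. Since $U$ is a power series in $\zeta,\zeta^*$ without constant term, $\tn U\le C\eta$ on $[0,T_\eta]$.

(i) Take $T=T_\eta$, and rescale the seed so that $P_*(v)=1$. The scaling $v_m\to\alpha^mv_m$ changes $P_*$ and keeps the other $P_c$ zero. So all the differentials, including $dP_*$, are independent. Hence there is a holomorphic family $v(w)\in\mathbb C^{4M}$ through $v$ with $P_c(v(w))=w_c$ for all modes of gain at least $G$.

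For the modes of gain $G$, fix $w_c=P_c(U(0))/\varepsilon$. These values differ from $P_c(v)$ by $O(|\varepsilon|^2)$. Let $f(w)$ be the $M$-pair input with harmonics $\varepsilon^mv_m(w)$. Then $\|f\|_{\rho(0)}\le C\eta$ and $\Pi_0f=\Pi_0U(0)$. Let $u$ be the solution of Lemma 2 with
\[
u^0=(1-\Pi_+)f(w),\qquad u^T=\Pi_+U(T).
\]

For the faster modes consider the map $w_c\mapsto\varepsilon^{-n}P_c(u(0))$. By Lemma 2 its size and Lipschitz constant are $O(|\varepsilon|^\sigma)$, so it has a fixed point $w_c=O(|\varepsilon|^\sigma)$. At that point $u(0)-f$ lies in the range of $\Pi_+$, and $P_c(u(0))=P_c(f)$ for all faster modes. Equation~\eqref{P} and induction on the harmonic give $u(0)=f$. Thus $u$ starts from an $M$-pair input.

By Eq.~\eqref{conv},
\[
\|u-U\|_1\le C\rho(\xi)e^{-\kappa\gamma\xi}=O(|\varepsilon|^\kappa)\quad\text{on }[0,T].
\]
The remaining distance $\xi_p+\xi_0-T$ does not depend on $\varepsilon$. Gronwall's inequality in $\|\cdot\|_1$ therefore gives Eq.~\eqref{err}.

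(ii) The power in each component is conserved. Hence $\mathcal F_j\to1$ means that $q_j-e^{\ii\varphi_j}q_j^{\rm AB}\to0$ in $L^2$, for some phases $\varphi_j(\xi)$. Far enough along the sequence, $\|\Pi_+u\|_1\le C\eta$ on $[0,T_\eta]$, with $C$ independent of $\eta$.

Let $T=\min\{T_\eta,\gamma^{-1}\ln(\eta^2/\delta)\}$. For each $T'\le T$, the norms belonging to $[0,T']$ give $\|u(0)\|_{\rho(0)}\le C\eta^2$. The quantity $\tn u$ is continuous in $T'$, because the $d_n$ are bounded, and it is small at $T'=0$. By continuity, Eq.~\eqref{apriori} gives $\tn u\le C\eta$ on $[0,T]$. Integrating Eq.~\eqref{Pdot} forward then gives $|P_*(u(T))|\le C\eta^2$.

Suppose that $T=T_\eta$. The bound $|u_0(T)|\le C\eta$ forces $e^{\ii\varphi_j}=1+O(\eta)$. Then $|P_*(u(T))|=\eta+O(\eta^2)$, a contradiction for small $\eta$. Therefore $\rho(0)=\delta/\eta^2$, and Eq.~\eqref{Pest} gives $P_c(u(0))=O(\delta^{n+\sigma})$. Homogeneity completes the proof. \hfill$\square$
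\medskip

Suppose $M$ is the highest harmonic with gain at least $G$. Then the equations \eqref{P} can be solved one harmonic at a time, and the solution is a regular seed. So every AB satisfying (N) can be excited. This proves Theorem 1(b).

\subsection{Why eigenvector inputs fail}

Take $u_1=\mathbf e$ and $u_2=0$. Consider a faster mode at $n=2$, with root $\chi'$ and $\lambda'=\Lambda(\chi')$. Unprimed quantities refer to the target. We use the identity
\[
\sum_j\frac1{(x+b_j)(x'+b_j)}=\frac{\Lambda(x)-\Lambda(x')}{x-x'}-1 .
\]
With $\Lambda_1=\Lambda(\chi'+k)$ and $d=\chi'-\chi$, the entries of $\lambda'-H$ are
\begin{gather*}
a_{10}=\frac{\Lambda_1-\lambda'}{d},\qquad a_{11}=\lambda'-\Lambda_1,\\
a_{20}=\frac{\Lambda_1-\lambda}{d(d+k)},\qquad a_{21}=\frac{\lambda'-\Lambda_1}{d+k}.
\end{gather*}
Therefore
\begin{equation}
P_c=a_{20}-\frac{a_{21}a_{10}}{a_{11}}=\frac{\lambda'-\lambda}{d(d+k)} .
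\end{equation}
This is nonzero. Otherwise the cubic equation $\Lambda(x)=\lambda$ would have the four distinct roots $\chi,\chi+k,\chi',\chi'+2k$.

By Theorem 2(ii), eigenvector inputs fail whenever the second harmonic has more gain than the target. Since $D\ge2$, this proves Theorem 1(a). It is also consistent with the doubled frequency seen in Fig.~4 of Ref.~\cite{QCZ}.

Equal gains at $n=1$ do not prevent this failure. At $(\beta,k)=(0.55,0.7)$, Eq.~\eqref{disp} gives both branches the gain $0.775$. The only faster modes have gains $0.909$ at $n=2$ and $0.809$ at $n=3$, so (N) holds and eigenvector inputs fail.

If there is no faster mode, then $\Pi_+=0$. Lemma 2 then shows that eigenvector inputs succeed, since they match $\Pi_0U(0)$ up to a relative error $O(|\varepsilon|^2)$. This covers the successful examples in Figs.~1 and 3 of Ref.~\cite{QCZ}.

\subsection{Reduction to limiting parameters}

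From now on the target is the weaker branch in $\mathcal U$, and $P_n$ denotes the polynomial of the strong mode at harmonic $n$. Theorem 1(c) follows from Theorem 2 and two statements, each valid for almost all parameters in $\mathcal U_D=\{(\beta,k)\in\mathcal U:K_*>Dk\}$.

\smallskip\noindent(S) If $D<4M$, then $P_1,\dots,P_D$ have a common zero in $\mathbb C^{4M}$ at which their differentials are independent and $P_*\ne0$.

\smallskip\noindent(T) If $D=4M$, their only common zero in $\mathbb C^{4M}$ is $0$.
\smallskip

Each statement can fail only on an algebraic subset of the space of coefficients of the polynomials. For (T) this is elimination theory for weighted homogeneous equations. For (S), the good set is constructible by Chevalley's theorem and open by the implicit function theorem, so it is Zariski open.

The coefficients are analytic on $\mathcal U_D$, and $\mathcal U_D$ is connected. Indeed, shrinking $\beta$ and $k$ in proportion increases $\upsilon$ and $K_*/k$, and $\mathcal U_D$ contains all points of $\mathcal U$ near the origin. So it suffices to verify each statement at one parameter value. That value may be reached by analytic continuation to complex $(\beta,k)$. The exceptional set then lies in the zero set of a nonzero analytic function.

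By Lemma 1, the set $\{P_1=\dots=P_D=0\}$ in the space of $(u_1,\dots,u_D)$ is an invariant graph of the one-sided flow. The next lemma identifies this graph in a limit.

\medskip\noindent\textbf{Lemma 3.} \emph{Consider a polynomial system for vectors $w_1,\dots,w_D$, analytic in a parameter $\alpha$, in which $\dot w_n$ has weight $n$. At $\alpha=0$, let each linear block have simple eigenvalues, one of which is marked. Suppose that the marked eigenvalue of block $n$ is not a sum of unmarked eigenvalues of total weight $n$.}

\emph{Then, for small $\alpha$, exactly one invariant weighted homogeneous graph expresses the marked coordinates through the unmarked ones. It is analytic in $\alpha$. A graph of this form that is invariant up to $O(\alpha^2)$ differs from it by $O(\alpha^2)$.}

\smallskip\noindent\emph{Proof.} Use eigencoordinates analytic in $\alpha$. At weight $n$, invariance says that the coefficient of each monomial, multiplied by one of the nonzero differences in the hypothesis, equals a polynomial in coefficients of lower weight. Induction on $n$ gives all three claims. \hfill$\square$

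\subsection{Sufficiency: long modulation periods}

We prove (S) for $D=4M-1$, fixed $\beta<1/2$ and small $k$. Smaller $D$ then follows by dropping equations. Put
\[
I_j=q_jr_j,\qquad V_j=b_j+\tfrac k2\vartheta\ln(q_j/r_j),\qquad t=k\xi .
\]
For $k\ne0$ this is an invertible change of the truncated series. Equation~\eqref{qr} becomes
\begin{equation}\label{hydro}
\begin{aligned}
\ii I_{j,t}&=\vartheta(I_jV_j),\\
\ii V_{j,t}&=\vartheta\big(\tfrac12V_j^2-W+\tfrac{k^2}2I_j^{-1/2}\vartheta^2I_j^{1/2}\big).
\end{aligned}
\end{equation}
At $k=0$, block $n$ has the eigenvalues $\pm\ii n\Omega_s$ and $\pm\ii n\Omega_w$, where $\Omega_s=-\ii G_1(0)$ and $\Omega_w=-\ii G_2(0)$. Mark $\ii n\Omega_s=nG_1(0)$. Lemma 3 applies with $\alpha=k^2$, because $G_1(0)>G_2(0)>0$.

At $k=0$ these are Zakharov's equations for Benney flows \cite{Zakharov}. The function $\hat\Lambda(x)=x-\sum_jI_j/(x+V_j)$ satisfies
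\[
\ii\hat\Lambda_t=-x\vartheta\hat\Lambda-\hat\Lambda_x\vartheta W .
\]
Let $x(z)$ be its critical point with $x(0)=\Omega_s$, and let $R(z)=\lambda_0+\sum_{n\ge1}R_nz^n$ be the critical value. Then $\ii R_t=-x(z)\vartheta R$, so $R_1=\dots=R_D=0$ is the invariant graph at $k=0$. By Lemma 3, the equations $P_n=0$ are equivalent to
\begin{equation}\label{Rn}
R_n(I,V)=O(k^2),\qquad n\le D,
\end{equation}
where the right sides are polynomials with coefficients analytic in $k$.

At $k=0$ every input has $V_j=b_j$. Put $\tilde x=x-\lambda_0/3$ and $s=\Omega_s-\lambda_0/3$. We have $s\ne0$, because the critical point is nondegenerate. Then
\begin{equation}\label{cubic}
(x^2-\beta^2)(\hat\Lambda-\lambda_0)=\tilde x^3-3s^2E\tilde x+2s^3F .
\end{equation}
Here $(E,F)$ is an invertible affine function of $(I_1,I_2)$, equal to $(1,1)$ on the background. The cubic has the double root $sE^{1/2}$ when $F=E^{3/2}$. So at $k=0$, Eq.~\eqref{Rn} is equivalent to
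\begin{equation}\label{EF}
F=E^{3/2}+O(z^{D+1}),\qquad \deg E,\deg F\le2M .
\end{equation}

A solution for $D=4M-1$ is $E=1+2z^{2M}$, $F=1+3z^{2M}$. The linearization there is
\[
\delta F-\tfrac32(1+z^{2M})\,\delta E \pmod{z^{4M}} .
\]
It is surjective, since $\delta E$ controls the degrees above $2M$ and $\delta F$ controls the rest. Setting $x=-b_j$ in Eq.~\eqref{cubic} gives
\[
I_j=1+c_jz^{2M},\qquad c_j=3s^2(\Omega_s+b_j)/b_j\ne0 .
\]

Assign $M$ consecutive roots of $I_j$ on their circle to $q_j$, and the others to $r_j$. Then $q_{j,1}=-r_{j,1}=f_j\ne0$. The factors are coprime, so $(q_j,r_j)\mapsto I_j$ is locally invertible. The implicit function theorem now gives a solution of Eq.~\eqref{Rn} that is analytic in $k$, with independent differentials.

It remains to show that the target is seeded. Along this solution,
\begin{gather*}
I_j=1+c_jz^{2M}+kI_j'+O(k^2),\\
I_j(V_j-b_j)=kJ_j+O(k^2),
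\end{gather*}
where $J_j=\frac12(r_j\vartheta q_j-q_j\vartheta r_j)$ at $k=0$. Both $I_j'$ and $J_j$ are polynomials of degree at most $2M$ without constant term, and $J_{j,1}=f_j$. At order $k$, Eq.~\eqref{Rn} reads
\[
\sum_j\Big[\frac{J_j}{(x+b_j)^2}-\frac{I_j'}{x+b_j}\Big]=O(z^{4M}),\quad x=\Omega_s+sz^{2M}.
\]
The coefficients of $z$ and $z^{2M+1}$ show that
\[
g(x)=\sum_j\Big[\frac{f_j}{(x+b_j)^2}-\frac{I'_{j,1}}{x+b_j}\Big]
\]
has a double zero at $\Omega_s$.

The linearized critical values of $\hat\Lambda$ are the left eigenvectors at $k=0$. So the target amplitude is a nonzero multiple of $kg(\Omega_w)+O(k^2)$. If $g(\Omega_w)=0$, then $g$ is a multiple of $(x-\Omega_s)^2(x-\Omega_w)/(x^2-\beta^2)^2$, which fixes the ratio $f_1/f_2$. Exchanging $q_2$ and $r_2$ in the construction reverses the sign of that ratio. One of the two choices therefore has $P_*\ne0$ for small $k>0$. This proves (S).

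\subsection{Necessity: widely separated pumps}

We prove (T), with $D=4M$, at a large imaginary $k$ and a much larger $\beta$.

\emph{Continuation.} Start from $\beta<1/2$ and very small $k$, and rotate $k$ onto the imaginary axis. Move $\beta$ to a large real value, avoiding the branch point $\beta=1/2$. For small enough $k$, all $4M$ roots $\Omega(nk)$ stay near one simple root at $K=0$. After relabeling the components if necessary, this root ends near $-b_1\pm\ii$.

Now increase $|k|$ to a prescribed value. For large $\beta$ the roots stay simple and obey $(\Omega+b_1)^2=K^2/4-1+o(1)$. They depend only on $k^2$. We may therefore choose the sign of $k$ so that, for every $n$, $\chi+b_1$ tends to the smaller root of $x(x+nk)=-1$ as $\beta\to\infty$.

\emph{The limit $\beta\to\infty$.} Fix such a $k$, and suppose that nonzero common zeros exist along a sequence $\beta\to\infty$. Define a polynomial $S$ of degree at most $2M$ by
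\[
\partial S=(q_2r_2-1)/(2\beta),\qquad S(0)=0 .
\]
Note that $S=0$ forces $q_2=r_2=1$. So we can rescale $z$ to give $(q_1-1,r_1-1,S)$ unit norm, and pass to a convergent subsequence.

For polynomials of bounded degree, $\|q_2\|\|r_2\|\le C\|q_2r_2\|=O(\beta)$. With $X_1=X+b_1$, Eq.~\eqref{H} gives
\[
H+b_1=X_1+(\partial S)-r_1X_1^{-1}q_1+O(1/\beta).
\]
Conjugation by $e^S$ preserves the minors and turns the limit into $X_1-rX_1^{-1}q$, where
\begin{equation}\label{gauge}
q=q_1e^{-S},\qquad r=r_1e^{S}.
\end{equation}
Thus a nonzero triple $(q_1-1,r_1-1,S)$ annihilates the first $4M$ polynomials of the \emph{scalar} problem. We show that this is impossible when $A=k^{-2}$ is small.

\emph{The limit $A\to0$.} With $t=k^2\xi$, the scalar flow is Eq.~\eqref{qr} with $b_j=0$, $\partial=\vartheta$ and $W=A(qr-1)$. In the variables $y=\ln r$ and $Y=W-\vartheta^2y$ it reads
\begin{align*}
\ii y_t&=\tfrac12\vartheta^2y-\tfrac12(\vartheta y)^2+Y,\\
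\ii Y_t&=-\tfrac12\vartheta^2Y-\vartheta\big((A+Y)\vartheta y\big).
\end{align*}
At $A=0$ the eigenvalues are $\pm\ii n^2/2$. The chosen roots correspond to $+\ii n^2/2$, with coordinate $Y_n$, so Lemma 3 applies. The series $Z=Y-A(e^{-y}-1)$ satisfies
\[
\ii Z_t=-\tfrac12\vartheta^2Z-\vartheta(Z\vartheta y)+AYe^{-y}.
\]
Hence $Z=0$ is invariant up to $O(A^2)$. By Lemma 3 and Eq.~\eqref{gauge}, our triple satisfies, modulo $z^{4M+1}$,
\begin{multline}\label{key}
Qr_1+A(r_1-1)-\vartheta^2\ln r_1-\vartheta^2S\\
=A(e^{-S}/r_1-1)+O(A^2),
\end{multline}
where $Q=A(q_1-1)$. The remainder is uniform when $Q$, $r_1$ and $S$ are bounded.

Suppose that nonzero solutions exist along a sequence $A\to0$. Rescale $z$ to give $(Q,r_1-1,S)$ unit norm, and pass to a convergent subsequence. Write $r_1=\prod_{i=1}^M(1-x_iz)$ and $p_n=\sum_ix_i^n$. Let $[\cdot]_n$ denote the coefficient of $z^n$. The polynomial terms in Eq.~\eqref{key} have degree at most $2M$, so
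\begin{equation}\label{pn}
np_n=A[e^{-S}/r_1]_n+O(A^2),\quad 2M<n\le4M .
\end{equation}
In the limit, $M$ consecutive power sums vanish. A Vandermonde determinant then shows that all $x_i$ vanish, so $r_1\to1$. The limit of Eq.~\eqref{key} is $Q=\vartheta^2S$. Hence the limiting $S$ is nonzero and has degree at most $M$.

For $3M<n\le4M$, Newton's identity gives
\[
p_n=-\sum_{l=1}^Mr_{1,l}\,p_{n-l}=o(A),
\]
because $r_{1,l}\to0$ and $p_{n-l}=O(A)$. Dividing Eq.~\eqref{pn} by $A$, we find that $[e^{-S}]_n=0$ for these $M$ consecutive values of $n$. But
\[
n[e^{-S}]_n=-\sum_{l=1}^MlS_l\,[e^{-S}]_{n-l},
\]
so all later coefficients vanish too. Then $e^{-S}$ is a polynomial, which is impossible for a nonconstant polynomial $S$. This proves (T), and with it Theorem 1(c).

\subsection{The example $\beta=0.4$, $k=0.7$}

To see that this point is not exceptional, we use the fact that $k=7/10$ vanishes modulo $7$. Here $K_*\approx2.89$ and $D=4$. The polynomials have algebraic coefficients, so (S) and (T) may be checked after any embedding into an algebraic closure of the $7$-adic numbers.

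We may choose the roots at $n=1,\dots,4$ independently in such an embedding. To see this, note that $625\upsilon_n^2=274,\,421,\,666,\,1009$. These numbers are independent modulo squares, so the $\upsilon_n$ generate a real field of degree $16$.

Suppose that a nonempty product of the numbers $\Omega_n^2=\mu_n-\upsilon_n$ were a square in this field. Multiplying by its conjugate under $\upsilon_n\to-\upsilon_n$ would make $\mu_n^2-\upsilon_n^2$ a square for each factor. This number is negative for $n=2,3,4$, and $\Omega_1^2$ is itself negative. So there is no such product, and the four roots generate a field of degree $4^4$, as required.

Modulo $7$ we have $\beta=-1$, and Eq.~\eqref{disp} becomes $(\Omega^2-2)(\Omega^2+2)=0$ for every $n$. Its roots are $\pm3$ and $\pm\omega$, with $\omega\notin\mathbb F_7$. Choose the embedding so that all four strong roots reduce to $\omega$. The target root then reduces to $\pm3$.

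Up to a factor $\ii$, the divisors in Lemma 3 for Eq.~\eqref{hydro} reduce to $(n+m)\omega-3l$. Here $0\le m\le n\le4$, $|l|\le n-m$ and $l\equiv n-m\pmod2$. None vanishes, since $n+m=7$ forces $l=\pm1$. So the invariant graph has $7$-adically integral coefficients. Its reduction is the graph at $k=0$, and on inputs this is Eq.~\eqref{EF} with $D=4$.

Let $M=1$. A nonzero common zero can be scaled to be integral with nonzero reduction. By Eq.~\eqref{EF}, $2E\,dF/dz-3F\,dE/dz=O(z^4)$. This polynomial has degree at most three, so it vanishes. The rational function $F^2/E^3$ has degree less than $7$ and zero derivative, so $F^2=E^3$. Comparing degrees gives $E=F=1$, and hence $q_j=r_j=1$. This contradiction proves (T).

Let $M=2$. The point $E=1+2z^4$, $F=1+3z^4$, factored as before, is a regular solution modulo $7$. The coefficients of $E$ are local coordinates on the solution set there. Hence there is a regular solution with $E_1\ne0$.

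For this solution, $\sum_jI_{j,1}/(x+b_j)$ has a nonzero numerator of degree at most one. It vanishes at $x=\omega$, so it does not vanish at $x=\pm3$. Thus the target amplitude is nonzero modulo $7$. Hensel's lemma lifts the solution to a regular seed. This proves (S) and Theorem 1(d).

\section{Conclusion and Discussion}\label{s4}

The weaker vector AB can be excited with fidelity tending to one at arbitrarily large gain ratios. What decides the outcome is the set of all harmonics whose gain exceeds that of the target. Their seeds are the polynomials $P_c$, and an input cancels them by mixing its growing, decaying and stable components. For almost all parameters, $\lfloor D/4\rfloor+1$ pairs are necessary and sufficient. The input spectrum therefore needs to cover only about a quarter of the competing band.

The input can be found in two steps. The polynomial equations give its leading amplitudes $v_n$, and the contraction in Theorem 2 gives the corrections. Those corrections cannot in general be dropped. In the linear approximation, an error in a faster mode is amplified by $|\varepsilon|^{-nG_c/G}$ before the peak, and the largest such exponent is about $11$ in the example above. This sensitivity belongs to the background and affects any scheme that acts only on the input. Our theorems concern the noise-free equation, so moderate gain ratios are the natural setting for an experiment.

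Two questions remain. We have not described the exceptional parameter curves, on which we know only that $M_{\min}\le D$. In the equal-gain region, Theorem 2 gives a sufficient number of sidebands, but we have not determined the minimum.

\end{document}
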